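# Exact Recovery of Two Layer ReLU Networks from About $2d$ Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a network $x\mapsto Uf(Vx)$ from random labeled inputs, where $f$ is the ReLU, $U\in\mathbb R^{m\times k}$ has full column rank, and $V\in\mathbb R^{k\times d}$. When $V$ also has rank $k$, Bakshi, Jayaram and Woodruff recover the weights exactly from $\mathrm{poly}(d,m,\kappa(U),\kappa(V))$ Gaussian samples. For every fixed $\zeta>0$, we give a polynomial time algorithm that recovers them exactly from $(2+\zeta)d+\widetilde O(k^2/\theta)$ samples, where $\theta$ is the least sine of an angle between two rows of $V$. No condition number appears, and $V$ may have any rank. Every algorithm needs $2d$ samples and $\widetilde\Omega(k/\theta)$ samples, so the leading constant and the dependence on $\theta$ are optimal. We also remove the Gaussian assumption. For rank-$k$ weights and any input density, we recover the network in polynomial time whenever polynomially many samples can identify it. For arbitrary inputs, the same statement is false unless $\mathrm{NP}=\mathrm{RP}$.

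## 1 Introduction

Fitting a ReLU network to arbitrary data is NP-hard even for very small architectures [BJW19, GKMR21]. Much of the theory of neural networks therefore concerns random inputs labeled by an unknown network. In this setting one can hope to find the true weights efficiently, and one can ask how much data that takes.

We consider two-layer networks
$$F(x)=Uf(Vx),\qquad U\in\mathbb R^{m\times k},\quad V\in\mathbb R^{k\times d},$$
where $f(t)=\max\{t,0\}$ acts entrywise. Throughout, $U$ has rank $k$ and columns $u_i$, and $V$ has nonzero rows $v_i$. The learner sees inputs $X\in\mathbb R^{d\times n}$ and labels $A=Uf(VX)$. Two networks are *equivalent* if they differ by a permutation of the hidden units and by rescalings $(u_i,v_i)\mapsto(u_i/\lambda,\lambda v_i)$ with $\lambda>0$. *Exact recovery* means returning an equivalent network.

The main theorem of Bakshi, Jayaram and Woodruff [BJW19] achieves exact recovery in polynomial time for Gaussian inputs and $\operatorname{rank}(V)=k$. Its sample size is an unspecified polynomial in $d$, $m$ and the condition numbers $\kappa(U),\kappa(V)$.

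Counting parameters suggests that far less data is needed. The matrix $V$ has $kd$ entries, and each sample activates about $k/2$ units. So $2d$ samples might suffice, whatever the width. We show that they do, up to an additive term that depends on $d$ only logarithmically.

### 1.1 Our Contributions

**Gaussian Inputs.** Call $V$ *$\theta$-separated* if the sine of the angle between any two of its rows is at least $\theta$. Our main result is the following.

**Theorem 1.** *Let $\zeta,\theta,\delta\in(0,1]$ and $\Lambda=\log\frac{2dk}{\zeta\theta\delta}$. Suppose that $V$ is $\theta$-separated and the inputs are i.i.d. $\mathcal N(0,I_d)$. There is an algorithm which, given $k,\zeta,\theta,\delta$ and*
$$n=(2+\zeta)\,d+O\!\left(\frac{k^2\Lambda^6}{\zeta^{20}\,\theta}\right)$$
*samples, runs in $\mathrm{poly}(n,m)$ time and recovers the network exactly with probability at least $1-\delta$.*

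A rank-$k$ matrix with unit rows is $1/\kappa(V)$-separated, because $\|v_i-\lambda v_l\|\ge\sigma_{\min}(V)\ge1/\kappa(V)$ for all $\lambda$ and $i\ne l$. In the setting of [BJW19], our bound is therefore $(2+\zeta)d+\widetilde O(k^2\kappa(V))$ for fixed $\zeta$. Theorem 1 also allows linearly dependent rows and $k>d$. We have not tried to optimize the exponents of $\Lambda$ and $\zeta$.

**Sample Lower Bounds.** Both terms reflect real obstructions, even with unlimited running time.

**Theorem 2.** *Let $2\le k<d$ and $0<\theta\le1/2$. Suppose an algorithm recovers, from $n$ standard Gaussian samples and with probability at least $2/3$, every network in which $V$ is $\theta$-separated and of rank $k$. Then*
$$n\ge\max\left\{2d,\ \frac{k-1}{15\,\theta\sqrt{\log 2k}}\right\}.$$

If $k^2/\theta\le d^{1-c}$ for a constant $c>0$, take $\zeta=1/\log d$ in Theorem 1. The sample complexity is then $(2+o(1))d$, both with and without the requirement of polynomial time.

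**Continuous Inputs.** Call a distribution *continuous* if every nonzero quadratic form is almost surely nonzero under it. Any distribution with a density qualifies. So does the law of $(x,1)$ when $x$ has a density, which covers hidden biases.

Let $s(x)\in\{0,1\}^k$ be the activation pattern, with $s_i(x)=1$ if $v_i\cdot x>0$. Put $\alpha=\min_i\Pr[s_i=1]$ and
$$\gamma=\begin{cases}\min\{\alpha,\ \min_{i\ne l}\Pr[s_i\ne s_l]\}&\text{if }\operatorname{rank}(V)=k,\\ \min_{c\ne0}\Pr[c\cdot s\ne0]&\text{otherwise.}\end{cases}$$

**Theorem 3.** *Suppose the input distribution is continuous, no two rows of $V$ are parallel, and $\gamma>0$. A deterministic algorithm, given $k$ and*
$$n=O\big((kd/\alpha+k^2/\gamma)\log(2/\delta)\big)$$
*samples, runs in $\mathrm{poly}(n,m)$ time and recovers the network exactly with probability at least $1-\delta$.*

*Conversely, if $\operatorname{rank}(V)=k$, there is a second network with rank-$k$ weights such that any algorithm that recovers each of the two with probability $2/3$ needs $1/(3\gamma)$ samples.*

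The algorithm knows nothing about the distribution. For a centered Gaussian with unknown positive definite covariance $\Sigma$, Lemma 4 below gives the bound $O(kd+k^2/\theta)$ at constant confidence, where $V\Sigma^{1/2}$ is $\theta$-separated.

**Worst Case Inputs.** For arbitrary $X$ with $\operatorname{rank}(A)=k$, [BJW19] give an $n^{O(k)}$ time algorithm. Their hardness result requires $\operatorname{rank}(A)<k$. We show that the full rank case is also hard, so continuity cannot be dropped from Theorem 3.

**Theorem 4.** *Given integer matrices $X$ and $A$ with $\operatorname{rank}(A)=k$, it is NP-hard to decide whether $A=Uf(VX)$ for some network with $k$ units. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial time algorithm finds such a network, even under the promise that it is unique up to equivalence and has rank-$k$ weights with condition numbers $O(k)$.*

**What Remains Open.** We do not reach the bound $\widetilde O(d+k/\theta)$ suggested by Theorem 2. A factor of $k$ remains in the additive term, and we do not know whether polynomial time requires it. We also do not treat label noise or the other rectified activations covered by [BJW19].

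### 1.2 Related Work

**Vector-Valued Labels.** Besides [BJW19], the closest work is that of Ge, Kuditipudi, Li and Wang [GKLW19]. They approximately recover networks with $k\le d$ under symmetric input distributions, assuming that a certain moment matrix is well conditioned. Bakshi et al. show how to round this output to an exact solution. For orthonormal $V$, they also find $U$ from the labels alone by independent component analysis, which relies on the hidden units being independent. Wang et al. [WHLC22] learn residual units with nonnegative hidden weights by convex programming. We know of no earlier polynomial time bound for general $V$ whose leading term is $O(d)$ independently of $k$.

**Scalar Labels.** Zhong et al. [ZSJ+17] obtain sample bounds that are linear in $d$, multiplied by factors depending on $k$ and the conditioning. Awasthi, Tang and Vijayaraghavan [ATV21] handle biases and smoothed overcomplete networks. Without nondegeneracy assumptions, Gaussian prediction is possible in time $(dk/\epsilon)^{O(k)}$ [DK24], and in polynomial time for positive output weights [DDWZ26, Zhe26]. These guarantees are approximate, and the problems are different from ours, since a scalar label supplies only one equation. A threshold at $n=2d$ also appears in the study of convex programs for planted models by Wang et al. [WHCP22].

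### 1.3 Our Techniques

**A Quadratic Identity.** Since $U$ is injective, each hidden activation is a linear function $h_i=z_i\cdot y$ of the label $y$. It satisfies $h_i(h_i-v_i\cdot x)=0$, which is linear in the pair $(z_iz_i^T,z_iv_i^T)$. Linearizing an identity for a single neuron, and then diagonalizing, is the strategy of [GKLW19].

The data may satisfy other quadratic identities too, so we do not try to isolate these $k$. We differentiate all of them, as in generalized PCA [VMS05], and show that this determines the Jacobian of $F$ at most samples. The cost is about $kd$ samples, one for each entry of $z_iv_i^T$.

**From $kd$ to $2d$.** If $h_i$ were known, $v_i$ would solve a weighted least squares problem that becomes well conditioned just above $2d$ samples. We can take a gradient step on this problem for every possible $z_i$ at once, by enlarging a subspace that approximately contains the rows of $V$. The same $(2+\zeta)d$ samples serve for all steps.

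Each step multiplies the dimension of the subspace by about $k$. We therefore compress it using $\widetilde O(k^2)$ fresh samples and a singular value decomposition, in the manner of sliced inverse regression [Li91]. The compression error is proportional to the current error, so the process converges geometrically. Subspaces are also grown iteratively in [CKM21], and [DDWZ26] alternate between enlarging and pruning a list of directions.

**Exact Recovery.** Inside the resulting subspace, we estimate two directional derivatives of $F$ at many samples and apply Jennrich's algorithm [LRA93]. We then round to exact activation patterns and solve linear systems, following [BJW19]. The analysis restricts $F$ to a random circle, much as query algorithms restrict it to a line [MSDH19].

### 1.4 Roadmap

Section 2 proves Theorem 3 and introduces the Jacobian computation. Section 3 proves Theorem 4. Section 4 proves Theorems 1 and 2.

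### 1.5 Preliminaries

As in [BJW19], the algorithms run on a real RAM. Those of Section 4 also use square roots and Gaussian random numbers. Theorem 4 concerns the Turing model.

Let $E$ be the column span of $U$. Let $z_i\in E$ be the rows of the pseudoinverse $U^+$. For an input $x$, write
$$y=F(x),\qquad t_i=v_i\cdot x,\qquad h_i=f(t_i)=z_i\cdot y,\qquad J(x)=U\operatorname{diag}(s(x))V.$$
A second subscript $j$ refers to the $j$-th sample. We write $P_W$ for the orthogonal projection onto a subspace $W$, and $e_i$ for the standard basis vectors.

Define the *lift* of a sample, and its derivative, by
$$\psi(x,y)=(yy^T,\ yx^T),\qquad \partial(x,y;\dot x,\dot y)=(\dot yy^T+y\dot y^T,\ \dot yx^T+y\dot x^T).$$
If $y\in E$ and $x$ ranges over an $r$-dimensional space, the lifts span at most $k^2+kr$ dimensions. For $q_i=(z_iz_i^T,-z_iv_i^T)$, the entrywise inner product gives
$$\langle q_i,\psi(x,y)\rangle=(z_i\cdot y)(z_i\cdot y-v_i\cdot x),\tag{1}$$
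$$\langle q_i,\partial(x,y;\dot x,\dot y)\rangle=(2z_i\cdot y-v_i\cdot x)(z_i\cdot\dot y)-(z_i\cdot y)(v_i\cdot\dot x).\tag{2}$$
When $y=F(x)$, expression (1) vanishes and $2z_i\cdot y-v_i\cdot x=|t_i|$.

We use two standard facts.

**Fact 1** (Chernoff bound). Suppose that, until some goal is reached, each trial succeeds with conditional probability at least $\rho$, and that $p$ successes reach the goal. Then $O((p+\log(1/\delta))/\rho)$ trials reach it with probability $1-\delta$.

**Fact 2** ([Ver12, Corollary 5.35]). The singular values of an $a\times b$ standard Gaussian matrix with $a\le b$ lie within $\sqrt a+\tau$ of $\sqrt b$, with probability at least $1-2e^{-\tau^2/2}$. In particular, its expected squared spectral norm is $O(b)$.

## 2 An Exact Algorithm for Continuous Input

The algorithm first computes Jacobians and then decomposes them.

> **Algorithm 1: Resolve.**
> Process a block of samples in order. At sample $j$, let $\mathcal L$ be the span of the lifts of the earlier samples.
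> If $\psi(x_j,y_j)\in\mathcal L$, call the sample *resolved*. Let the $a$-th column of $J_j$ be a solution $\dot y$ of the linear system $\partial(x_j,y_j;e_a,\dot y)\in\mathcal L$.

**Lemma 1.** *At most $k^2+kd$ samples are unresolved. For a continuous input distribution, almost surely every resolved sample has $J_j=J(x_j)$.*

*Proof.* Every unresolved sample increases $\dim\mathcal L$, which gives the first claim.

Condition on the samples before $j$. For a pattern $s\in\{0,1\}^k$, put $J_s=U\operatorname{diag}(s)V$. The map $x\mapsto\psi(x,J_sx)$ is homogeneous quadratic. Hence the set $\{x:\psi(x,J_sx)\in\mathcal L\}$ is either all of $\mathbb R^d$ or lies in the zero set of a nonzero quadratic form.

There are finitely many patterns. So almost surely, if $x_j$ is resolved, then $\psi(x,J(x_j)x)\in\mathcal L$ for every $x$. Differentiating at $x_j$ shows that $\dot y=J(x_j)e_a$ solves the system.

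If $b$ is the difference of two solutions, then $(by_j^T+y_jb^T,\ bx_j^T)\in\mathcal L$. The columns of $bx_j^T$ lie in $E$ and $x_j\neq0$, so $b\in E$. Each $q_i$ is orthogonal to $\mathcal L$, so (2) gives $|t_{ij}|\,(z_i\cdot b)=0$. Almost surely every $t_{ij}\ne0$, and thus $b=0$. ∎

**Lemma 2.** *Suppose we are given points $x_j$ and their Jacobians $J_j=J(x_j)$, and are told which of the following holds.*

*(a) $V$ has rank $k$, every unit is active at some $x_j$, and every two units differ in activation at some $x_j$.*

*(b) No two rows of $V$ are parallel, and the patterns $s(x_j)$ span $\mathbb R^k$.*

*Then the network can be recovered exactly in polynomial time.*

*Proof.* In both cases $E$ is the sum of the column spans of the $J_j$. We first compute
$$E_j^1=\operatorname{span}\{u_i:s_{ij}=1\},\qquad E_j^0=\operatorname{span}\{u_i:s_{ij}=0\}.$$

In case (a), $E_j^1$ is the column span of $J_j$. The matrix $J_*=\sum_jJ_j$ equals $UDV$ for a positive diagonal $D$. Since $V$ is surjective, $E_j^0=J_*(\ker J_j)$.

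In case (b), the span of the $J_j$ is $\mathcal J=\operatorname{span}\{u_iv_i^T\}$. By solving a linear system, compute the space $\mathcal B$ of linear maps $B:E\to E$ with $B\mathcal J\subseteq\mathcal J$. If $Bu_iv_i^T=\sum_lc_lu_lv_l^T$, then $(z_l\cdot Bu_i)v_i=c_lv_l$ for each $l$. As no two rows are parallel, $z_l\cdot Bu_i=0$ for $l\ne i$. So $\mathcal B$ consists exactly of the maps that are diagonal in the basis $(u_i)$. Now $E_j^1$ is the sum of the column spans of $BJ_j$ over $B\in\mathcal B$. Likewise, $E_j^0$ is the sum of the images of those $B\in\mathcal B$ with $BJ_j=0$.

Start from the list $\{E\}$. For each $j$, replace every listed subspace by its nonzero intersections with $E_j^0$ and $E_j^1$. The list always corresponds to a partition of the $u_i$. In both cases every two units differ at some $x_j$, so the list ends with the lines $\mathbb Ru_i$.

Choose a nonzero vector $\tilde u_i=u_i/\lambda_i$ on each line, and let $\tilde z_i$ be the rows of $\tilde U^+$. Then $\tilde z_i^TJ_j=\lambda_is_{ij}v_i^T$. Choose $j$ for which this vector is nonzero, and call it $\tilde v_i^T$. The sign of $\tilde v_i\cdot x_j$ is that of $\lambda_i$. Negate $\tilde u_i$ and $\tilde v_i$ if it is negative. ∎

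**Proof of Theorem 3.** Run Algorithm 1 on the first half of the samples. Note that $\gamma\le\alpha$. By Fact 1 and a union bound, with probability $1-\delta/2$ every unit is active on more than $k^2+kd$ of these samples. It is then active on a resolved one.

The row span of $J_j$ is the span of the active $v_i$. We thus obtain a matrix $P$ whose $r\le k$ rows form a basis of the row span of $V$. Write $V=V'P$.

Run Algorithm 1 on the second half, with inputs $Px_j$. Their distribution is continuous, and now at most $2k^2$ samples are unresolved.

- If $r=k$, then with probability $1-\delta/2$ each event $\{s_i=1\}$ and $\{s_i\ne s_l\}$ occurs more than $2k^2$ times. This gives condition (a) for the resolved samples.
- If $r<k$, suppose the resolved patterns seen so far do not span $\mathbb R^k$. The next pattern lies outside their span with probability at least $\gamma$. Such a sample either is unresolved or enlarges the span. So $2k^2+k$ successes give condition (b), and Fact 1 applies.

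Lemma 2 recovers $U$ and $V'$, and hence $V$.

For the converse, suppose first that $\gamma=\Pr[s_i=1]$ for some $i$. Then replace $u_i$ by $2u_i$. Otherwise $\gamma=\Pr[s_i\ne s_l]$ for some $i\neq l$. Then replace $v_i$ by $v_i+v_l$ and $u_l$ by $u_l-u_i$, which leaves the label unchanged whenever $s_i=s_l$.

In either case the new network has rank-$k$ weights and is inequivalent to the old one. It gives the same label with probability at least $1-\gamma$. The two laws of $n$ samples are therefore within total variation distance $n\gamma$. Recovering both networks requires this distance to be at least $1/3$. ∎

## 3 NP-Hardness When $\operatorname{rank}(A)=k$

We reduce from satisfiability. All but one of the hidden units will be visible, and the last will encode a satisfying assignment.

**Proof of Theorem 4.** Let $\Phi$ be a CNF formula on $N$ variables. Index its literals by $\ell\in\{\pm1,\dots,\pm N\}$, and put $g_{\pm i}=\pm e_i\in\mathbb R^N$.

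An input is a triple $(x_0,x,w)\in\mathbb R\times\mathbb R^N\times\mathbb R^{2N}$, with $w$ indexed by literals. Its label is $(f(w),y_0)\in\mathbb R^k$, where $k=2N+1$. We take the following samples, for all literals $\ell\ne\ell'$ and all clauses $C$.

| Type | Input | $y_0$ |
|---|---|---|
| 1 | $(1,0,0)$ and $(1,0,-e_\ell)$ | $1$ |
| 2 | $(-1,0,0)$ | $0$ |
| 3 | $(0,g_\ell,e_\ell)$ and $(0,g_\ell,e_\ell-e_{\ell'})$ | $0$ |
| 4 | $(0,0,e_\ell+e_{-\ell})$ | $-1$ |
| 5 | $(2-\lvert C\rvert,\ -\sum_{\ell\in C}g_\ell,\ 0)$ | $0$ |

Types 1 and 3 show that $\operatorname{rank}(A)=k$. So if $A=Uf(VX)$, the rows of $f(VX)$ form a basis of the row span of $A$. We classify the units in this row span. They are the solutions, with $(\lambda,c)\ne0$, of
$$f(a_0x_0+a\cdot x+b\cdot w)=\lambda y_0+c\cdot f(w)\quad\text{on all samples.}$$
Type 1 gives $\lambda=f(a_0)\ge0$.

*Case $\lambda>0$.* Scale so that $\lambda=1$. Type 1 gives $a_0=1$ and $b=0$. Type 3 gives $c_\ell=f(a\cdot g_\ell)$, and type 4 then gives $|a_i|=1$ for all $i$. Type 5 says that $\sum_{\ell\in C}a\cdot g_\ell\ge2-|C|$, which means that the assignment $a$ satisfies $C$. Conversely, every satisfying assignment gives a solution in this way.

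*Case $\lambda=0$.* Types 1 and 2 give $a_0=0$. Type 3 gives $c\ge0$, and shows that $c_\ell>0$ forces $b_{\ell'}=0$ for all $\ell'\ne\ell$. Fix $\ell$ with $c_\ell>0$. Type 4 gives $b_\ell=c_\ell+c_{-\ell}>0$. No other coordinate of $c$ can then be positive, since it would force $b_\ell=0$. Thus $b=c=c_\ell e_\ell$, and type 3 gives $a=0$. The unit is a positive multiple of $f(w_\ell)$.

Up to scaling, the second case supplies only $k-1$ units. Hence a network exists exactly when $\Phi$ is satisfiable, and any such network displays a satisfying assignment.

If the assignment $a$ is unique, then so is the network. Its units are the $f(w_\ell)$ and $f(x_0+a\cdot x)$, so $V$ has orthogonal rows and $\kappa(V)=\sqrt{N+1}$. Also
$$U=\begin{pmatrix}I&0\\-c^T&1\end{pmatrix},\qquad \|c\|=\sqrt N,$$
so $\kappa(U)=O(k)$. By [VV86], finding the assignment of a uniquely satisfiable formula in randomized polynomial time implies $\mathrm{NP}=\mathrm{RP}$. ∎

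## 4 An Exact Algorithm for Gaussian Input

In this section $x\sim\mathcal N(0,I_d)$. Until Section 4.4, the rows of $V$ are $\theta$-separated and scaled to unit length. The letter $C$ denotes a sufficiently large absolute constant. We prove Theorem 1 with failure probability $O(\delta)$, and rescaling $\delta$ gives the stated form.

### 4.1 Activation Patterns on a Random Circle

Let $w,w'$ be independent standard Gaussian vectors, and put $x_\omega=w\cos\omega+w'\sin\omega$. Each $x_\omega$ is standard Gaussian. So the probability of an event equals the expected fraction of the circle on which it holds.

The function $\omega\mapsto v_i\cdot x_\omega$ has two antipodal zeros, which we call the *crossings* of $i$. Put $p_i=(v_i\cdot w,\ v_i\cdot w')$. The distance between the crossings of $i$ and those of $l$ is the angle between the lines $\mathbb Rp_i$ and $\mathbb Rp_l$.

**Lemma 3.** *For $i\ne l$ and $0<b<\pi/2$, this angle is at most $b$ with probability at most $\tan(b)/\theta$.*

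*Proof.* Let $\vartheta$ be the angle between $v_i$ and $v_l$. Then $p_l=p_i\cos\vartheta+p\sin\vartheta$, where $p$ is standard Gaussian and independent of $p_i$. Let $\xi$ and $\xi'$ be the components of $p_l$ parallel and perpendicular to $p_i$. Then $\xi'\sim\mathcal N(0,\sin^2\vartheta)$ is independent of $\xi$, and $\mathbb E|\xi|\le\mathbb E\|p_l\|=\sqrt{\pi/2}$. Therefore
$$\Pr\big[|\xi'|\le|\xi|\tan b\big]\le\sqrt{2/\pi}\;\mathbb E|\xi|\,\frac{\tan b}{\sin\vartheta}\le\frac{\tan b}{\theta}.\qquad∎$$

Let $I$ be a set of units. Call $i\in I$ *isolated in $I$* if its crossings are farther than
$$b_I=\arctan\frac{\theta}{2|I|}\ge\frac{\pi\theta}{8|I|}$$
from the crossings of all other units in $I$. By Lemma 3, this has probability at least $1/2$.

**Lemma 4.** *Let $\nu=\frac14k^{-1/2}(4k)^{-\log_2k}$.*

*(i) Every unit vector $c\in\mathbb R^k$ satisfies $\Pr[|c\cdot s(x)|\ge\nu]\ge\theta/64$.*

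*(ii) If $c\notin\mathbb Re_i$, then $\Pr[t_i<0\text{ and }c\cdot h\ne0]\ge\theta/(32k)$.*

*Proof.* (i) For integers $a\ge0$, let $\tau_a=k^{-1/2}(4k)^{-a}$ and $I_a=\{i:|c_i|\ge\tau_a\}$. These sets are nonempty, nested, and of size at most $k$. So some $a\le\log_2k$ has $|I_{a+1}|\le2|I_a|$. Put $I=I_{a+1}$. The units outside $I$ contribute at most $\tau_a/4$ to $|c\cdot s|$.

Suppose $i\in I_a$ is isolated in $I$. At each crossing of $i$, the sum $\sum_{l\in I}c_ls_l$ jumps by at least $\tau_a$, and it is constant on the two adjacent arcs of length $b_I/2$. On one of these arcs its magnitude is at least $\tau_a/2$, so there $|c\cdot s|\ge\tau_a/4\ge\nu$.

The arcs obtained from different crossings are disjoint. The expected fraction of the circle that they cover is at least
$$\frac{|I_a|}{2}\cdot\frac{b_I}{2\pi}\ge\frac\theta{64}.$$

(ii) Choose $l\ne i$ with $c_l\ne0$, and let $I$ be the set of all units. Suppose $l$ is isolated in $I$. Then one of its crossings lies in $\{t_i<0\}$, together with both adjacent arcs of length $b_I$.

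On each of these arcs, $c\cdot h$ is a linear combination of $\cos\omega$ and $\sin\omega$. The two combinations differ by $\pm c_l\,v_l\cdot x_\omega$. So on at least one arc, $c\cdot h\neq0$ almost everywhere. The probability is at least $\frac12\cdot\frac{b_I}{2\pi}\ge\theta/(32k)$. ∎

### 4.2 Approximating the Row Span of $V$

Set aside a *main block* of $n_0=\lceil(2+\zeta)d+C\zeta^{-2}\log(2k/\delta)\rceil$ samples, with input matrix $X_0$. Summing over this block, define
$$B_i=\frac1{n_0}\sum_jh_{ij}\,x_jx_j^T.$$

**Lemma 5.** *There are $\mu=\Omega(\zeta^5)$ and $\chi=O(\zeta^{-5}\sqrt\Lambda)$ such that, with probability $1-O(\delta)$, we have $\mu I\preceq B_i\preceq\chi\mu I$ for all $i$.*

*Proof.* With probability $1-O(\delta)$, all $h_{ij}=O(\sqrt\Lambda)$ and $\|X_0\|\le3\sqrt{n_0}$. This gives the upper bound.

For the lower bound, fix $i$. Each estimate below fails with probability $O(\delta/k)$. Let $X'$ consist of the $N$ inputs with $t_{ij}>\zeta/20$. Each input is included with probability at least $1/2-\zeta/50$. By Hoeffding's inequality,
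$$N\ge(1/2-\zeta/20)\,n_0\ge(1+\zeta/3)\,d.$$

Condition on all the $t_{ij}$, and use an orthonormal basis starting with $v_i$. The first row of $X'$ is then a fixed vector $t$ with $\|t\|\ge\zeta\sqrt N/20$. The other rows are independent standard Gaussians.

Draw an independent $g\sim\mathcal N(0,I_N)$, and apply an orthogonal map of $\mathbb R^N$ that takes the direction of $t$ to that of $g$. This does not change the law of the other rows. So $X'$ has the same singular values, in distribution, as
$$\operatorname{diag}(\|t\|/\|g\|,1,\dots,1)\,G,$$
where $G$ is a $d\times N$ standard Gaussian matrix with first row $g$.

We have $\sqrt N-\sqrt d\ge\zeta\sqrt N/8$. Fact 2 gives $\sigma_{\min}(G)\ge\zeta\sqrt N/16$ and $\|g\|\le2\sqrt N$. Hence $\sigma_{\min}(X')=\Omega(\zeta^2\sqrt N)$, and
$$B_i\succeq\frac{\zeta}{20n_0}X'X'^T\succeq\Omega(\zeta^5)\,I.\qquad∎$$

For a subspace $W\subseteq\mathbb R^d$ and a block of samples, let $\mathcal S(W)$ be the span of the vectors
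$$\big((a\cdot y_j)(b\cdot y_j)\big)_j\quad\text{and}\quad\big((a\cdot y_j)(v\cdot x_j)\big)_j,\qquad a,b\in\mathbb R^m,\ v\in W.$$
This space is computable from the samples and has dimension at most $k^2+k\dim W$.

Write $v_i^\perp=v_i-P_Wv_i$. Since $h_i^2=h_it_i$, the space $\mathcal S(W)$ contains the unknown residual
$$r_i=\big(h_{ij}\,(v_i^\perp\cdot x_j)\big)_j=\big(h_{ij}^2-h_{ij}\,(P_Wv_i\cdot x_j)\big)_j.\tag{3}$$

> **Algorithm 2: ApproximateSpan$(\varepsilon)$.**
> Set $T=\lceil2\chi\log(k/(\varepsilon\delta))\rceil$, $p=k^2(T+1)$, $n'=\lceil C\chi^2p\rceil$, and $W=\{0\}$. Repeat $T$ times:
> 1. *Expand.* Form $\mathcal S(W)$ on the main block, and set $W^+=W+X_0\,\mathcal S(W)$. Let $Q=P_{W^+}-P_W$.
> 2. *Compress.* Draw $n'$ fresh samples with input matrix $X$. Let $\Pi$ be the projection onto $\mathcal S(W)$ for this block, and put $M=QX\Pi$. By an approximate SVD, find a subspace $Y$ of dimension at most $k$ with $\|(I-P_Y)M\|\le\sigma_{k+1}(M)+1$.
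> 3. Replace $W$ by $W+Y$.

**Lemma 6.** *Fix a main block satisfying Lemma 5. Algorithm 2 returns $W$ with $\dim W\le kT$. With probability $1-\delta$, it satisfies $\|v_i^\perp\|\le\varepsilon$ for all $i$.*

*Proof.* Each round adds at most $k$ dimensions. Hence $Q$ and $\Pi$ always have rank at most $p$. Fix a unit $i$ and a round, and condition on everything before that round.

On the main block, $X_0r_i=n_0B_iv_i^\perp$. By (3), $W^+$ contains $P_Wv_i+(\chi\mu)^{-1}B_iv_i^\perp$. Lemma 5 then gives
$$\operatorname{dist}(v_i,W^+)\le\big\|(I-(\chi\mu)^{-1}B_i)\,v_i^\perp\big\|\le(1-1/\chi)\,\|v_i^\perp\|.\tag{4}$$
This step needs no independence between $W$ and the main block.

Now consider the fresh block. Let $Q'$ project onto the vectors in the range of $Q$ that are orthogonal to all rows of $V$. Then $Q-Q'$ has rank at most $k$, so $\sigma_{k+1}(M)\le\|Q'X\Pi\|$. The matrix $Q'X$ is independent of $(VX,P_WX)$, which determines $\Pi$. By Fact 2,
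$$\mathbb E\,(\sigma_{k+1}(M)+1)^2=O(p).$$
Also $\mathbb E\|r_i\|^2\le3n'\|v_i^\perp\|^2$. By Cauchy–Schwarz,
$$\mathbb E\operatorname{dist}(Mr_i,Y)=O(\sqrt{pn'})\,\|v_i^\perp\|.\tag{5}$$

By (3), $\Pi r_i=r_i$. So $Mr_i=\sum_jh_{ij}(v_i^\perp\cdot x_j)\,Qx_j$ is a sum of i.i.d. vectors. We have
$$\mathbb E[h_ixx^T]=\frac{I+v_iv_i^T}{\sqrt{2\pi}},\qquad Qv_i=Qv_i^\perp,\qquad v_i\cdot v_i^\perp=\|v_i^\perp\|^2.$$
These identities, together with Hölder's inequality for Gaussian sixth moments, give
$$\mathbb E[Mr_i]=\frac{n'(1+\|v_i^\perp\|^2)}{\sqrt{2\pi}}\,Qv_i,\qquad\mathbb E\big\|Mr_i-\mathbb E[Mr_i]\big\|^2\le15\,n'p\,\|v_i^\perp\|^2.$$
Combining this with (5), and taking $C$ large,
$$\mathbb E\operatorname{dist}(Qv_i,Y)=O(\sqrt{p/n'})\,\|v_i^\perp\|\le\frac{\|v_i^\perp\|}{2\chi}.$$

Since $P_{W^+}v_i=P_Wv_i+Qv_i$, inequality (4) yields
$$\mathbb E\operatorname{dist}(v_i,W+Y)\le\Big(1-\frac1{2\chi}\Big)\operatorname{dist}(v_i,W).$$
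After $T$ rounds the expected distance is at most $\varepsilon\delta/k$. Markov's inequality and a union bound finish the proof. ∎

### 4.3 Recovering the Weights

Let $W$ be the output of Algorithm 2. In this subsection $K$ denotes a quantity that is at most $\exp(O(\Lambda^2))$, with a bound that does not depend on $\varepsilon$. Its value may change from line to line. We take $\varepsilon=\exp(-C\Lambda^2)$, with $C$ so large that $\sqrt\varepsilon\,K<1/10$ for each of the finitely many occurrences of $K$.

> **Algorithm 3: ExactWeights.** Put $\eta=\theta/768$.
> 1. Draw $w,w'\sim\mathcal N(0,I_d)$, and set $\sigma=\eta\big/\big((k+2)\max\{\|w\|,\|w'\|\}\big)$.
> 2. Draw $N_1=O(k(k+\dim W)\Lambda/\theta)$ reference samples, with lifts $\psi_j=\psi(P_Wx_j,y_j)$. Define $\|\Psi\|_*=\min\{\|a\|_2:\Psi=\sum_ja_j\psi_j\}$, which is $\infty$ outside their span.
> 3. Draw $N_2=O(k\Lambda^2/\theta)$ samples. For each sample $(x,y)$ and each $\dot x\in\{w,w'\}$, find $\dot y$ minimizing $\|\partial(P_Wx,y;P_W\dot x,\dot y)\|_*$. *Accept* the sample if both minima are at most $1/\sigma$. Collect the minimizers for the accepted samples as the columns of $H$ (for $w$) and $H'$ (for $w'$).
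> 4. Find $R\in\mathbb R^{k\times m}$ such that $RH$ has orthonormal rows. Compute unit left eigenvectors $\hat z_1,\dots,\hat z_k$ of $RH'(RH)^T$ to accuracy $\varepsilon$.
> 5. Draw $N_3=O(k^2\Lambda/\theta)$ samples. Let $\tilde z_i\ne0$ be a vector in the column span of $H$ that is orthogonal to each of their labels $y$ with $|\hat z_i\cdot Ry|\le\sqrt\varepsilon$. Choose its sign so that $\tilde z_i\cdot y_j\ge0$ on the main block.
> 6. On the main block, solve $\sum_j(\tilde z_i\cdot y_j)(\tilde z_i\cdot y_j-\tilde v_i\cdot x_j)\,x_j=0$ for $\tilde v_i$.
>
> **Output:** $\tilde Z^+$ and $\tilde V$, where $\tilde Z$ and $\tilde V$ have rows $\tilde z_i$ and $\tilde v_i$.

Since $\dim W\le d$, this algorithm draws at most $K$ samples. By Gaussian tail and density bounds and Lemma 3, the following hold with probability $1-O(\delta)$:

- **(G1)** Every input $x$ drawn in Algorithm 3, as well as $x=w$ and $x=w'$, has $\|x\|\le K$ and $\min_i|v_i\cdot x|\ge1/K$.
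- **(G2)** The ratios $\lambda_i=(v_i\cdot w')/(v_i\cdot w)$ differ pairwise by at least $1/K$.

For (G2), note that $\lambda_i$ is the slope of $\mathbb Rp_i$, and that two slopes differ by at least the angle between their lines.

We first show that a typical lift is a short combination of the reference lifts.

**Lemma 7.** *With probability $1-\delta$ over the reference samples,*
$$\Pr_x\big[\|\psi(P_Wx,F(x))\|_*>1\big]\le\eta.$$

*Proof.* The lifts lie in a space of dimension $D\le k(k+\dim W)$. Take $N+1$ independent lifts as the columns of a matrix, and let $\Pi$ be the projection onto its row span. Then $\psi_j=\sum_l\Pi_{jl}\psi_l$ and $\sum_{l\ne j}\Pi_{jl}^2=\Pi_{jj}(1-\Pi_{jj})$.

If $\Pi_{jj}\le1/2$, it follows that $\psi_j$ is a combination of the other lifts with squared coefficient norm $\Pi_{jj}/(1-\Pi_{jj})\le1$. Since $\operatorname{tr}\Pi\le D$, at most $2D$ indices have $\Pi_{jj}>1/2$.

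By exchangeability, the probability in the lemma has expectation at most $2D/(N+1)$ when there are $N$ reference samples. For $N\ge4D/\eta$, it is thus at most $\eta$ with probability at least $1/2$. The reference block contains $\lceil\log_2(1/\delta)\rceil$ disjoint groups of this size, and adding samples can only decrease $\|\cdot\|_*$. ∎

Let $S$ be the matrix whose columns are the patterns of the accepted samples. Put $D_w=\operatorname{diag}(Vw)$ and $D_{w'}=\operatorname{diag}(Vw')$.

**Lemma 8.** *With probability $1-O(\delta)$, the matrix $S$ has $k$-th singular value at least $\nu/2$, and*
$$H=U(D_wS+\Delta),\qquad H'=U(D_{w'}S+\Delta'),\qquad\text{where }\|\Delta\|,\|\Delta'\|\le\varepsilon K.$$

*Proof.* Fix $w,w'$ and a reference block satisfying Lemma 7. We first bound the probability of acceptance. If $x\pm\sigma w$ have the same pattern as $x$, then the lift is quadratic along the segment between them. So
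$$\partial\big(P_Wx,y;P_Ww,J(x)w\big)=\frac{\psi\big(P_W(x+\sigma w),F(x+\sigma w)\big)-\psi\big(P_W(x-\sigma w),F(x-\sigma w)\big)}{2\sigma}.$$
The patterns differ with probability at most $k\sigma\|w\|$. Each of $x\pm\sigma w$ is within total variation distance $\sigma\|w\|$ of $\mathcal N(0,I_d)$. By Lemma 7, the minimum for $w$ in Step 3 is therefore at most $1/\sigma$, except with probability $2\eta+(k+2)\sigma\|w\|\le3\eta$. The same holds for $w'$. So a sample is rejected with probability at most $6\eta=\theta/128$.

Fix a unit vector $c$. By Lemma 4(i), a sample is accepted and has $|c\cdot s|\ge\nu$ with probability at least $\theta/128$. Take a $\nu/(2\sqrt k)$-net of the unit sphere in $\mathbb R^k$, of size $\exp(O(k\log^22k))$. With probability $1-\delta$, every net point has such a sample among the $N_2$. Since $\|s\|\le\sqrt k$, we get $\|c^TS\|\ge\nu/2$ for all unit vectors $c$.

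It remains to bound the error on an accepted sample. Its minimizer $\dot y$ for $w$ satisfies
$$\partial(P_Wx,y;P_Ww,\dot y)=\sum_ja_j\psi_j,\qquad\|a\|\le1/\sigma\le K.$$
By (G1), $P_Wx\ne0$. Comparing second components therefore shows that $\dot y\in E$. Now take the inner product with $q_i$. By (1) and (2),
$$\big(|t_i|+v_i^\perp\cdot x\big)(z_i\cdot\dot y)-s_i|t_i|\,(v_i-v_i^\perp)\cdot w=\sum_ja_j\,h_{ij}\,(v_i^\perp\cdot x_j).$$
By Lemma 6 and (G1), the right side and the inner products $v_i^\perp\cdot x$ and $v_i^\perp\cdot w$ have magnitude at most $\varepsilon K$, while $|t_i|\ge1/K$. Hence
$$|z_i\cdot\dot y-s_i\,v_i\cdot w|\le\varepsilon K.$$
The same argument applies to $w'$. ∎

**Proof of Theorem 1.** Assume (G1), (G2) and the conclusions of Lemmas 5–8.

*Approximate eigenvectors.* Put $G=D_wS+\Delta$. Since $1/\nu\le K$, all $k$ singular values of $G$ lie in $[1/K,K]$. So $H$ has column span $E$. As $RUG$ has orthonormal rows, the $k\times k$ matrix $\bar U=RU$ satisfies $\|\bar U\|,\|\bar U^{-1}\|\le K$. This is why $\kappa(U)$ plays no role.

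Moreover $(RH)^T=G^+\bar U^{-1}$, and so
$$RH'(RH)^T=\bar U\big(\operatorname{diag}(\lambda)+\Delta''\big)\bar U^{-1},\qquad\Delta''=\big(\Delta'-\operatorname{diag}(\lambda)\Delta\big)G^+.$$
Here $\|\Delta''\|\le\varepsilon K$. By (G2) and Gershgorin's theorem, $\operatorname{diag}(\lambda)+\Delta''$ has one simple real eigenvalue $\hat\lambda_i$ within $\varepsilon K$ of each $\lambda_i$.

A unit left eigenvector $\xi$ for $\hat\lambda_i$ satisfies $|\xi_l|\,|\lambda_l-\hat\lambda_i|\le\|\Delta''\|$ for all $l$. It is therefore within $\varepsilon K$ of $\pm e_i$. After relabeling, we obtain
$$\|\bar U^T\hat z_i-\rho_ie_i\|\le\varepsilon K\qquad\text{for some }\rho_i\text{ with }|\rho_i|\ge1/K.$$

*Rounding.* Consider a sample in Step 5. By (G1), if $s_i=0$ then $|\hat z_i\cdot Ry|\le\varepsilon K<\sqrt\varepsilon$. If $s_i=1$ then $|\hat z_i\cdot Ry|\ge1/K>\sqrt\varepsilon$. So Step 5 selects exactly the samples on which unit $i$ is inactive.

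Suppose the hidden vectors $h$ of the inactive samples seen so far span a proper subspace of $e_i^\perp$. Some nonzero $c\in e_i^\perp$ is orthogonal to them. By Lemma 4(ii), the next sample enlarges their span with probability at least $\theta/(32k)$. By Fact 1, with probability $1-\delta$ the selected labels span $\operatorname{span}\{u_l:l\ne i\}$ for every $i$.

The orthogonal complement of this space in $E$ is $\mathbb Rz_i$. So $\tilde z_i=\beta_iz_i$ exactly, for some $\beta_i>0$. The system in Step 6 reads $\beta_iB_i(\beta_iv_i-\tilde v_i)=0$. Since $B_i\succ0$, its solution is $\tilde v_i=\beta_iv_i$. The columns of $\tilde Z^+$ are $u_i/\beta_i$, so the output is equivalent to the true network.

*Samples and time.* We have $T=O(\chi\Lambda^2)$. Apart from the main block, Algorithm 2 uses
$$Tn'=O(k^2\chi^2T^2)=O(k^2\zeta^{-20}\Lambda^6)$$
samples. As $\dim W\le kT$, Algorithm 3 uses $O(k^2T\Lambda/\theta)$ samples. Adding $n_0$ gives the stated bound.

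All steps are linear systems, least squares problems or orthogonalizations, except for the approximate SVDs and Step 4. In Step 4 the norm, the inverse eigenvalue gap and the eigenvector condition number are at most $K$. These approximate computations take time polynomial in the dimensions and in $\log(K/\varepsilon)$. ∎

### 4.4 Necessity of the Sample Complexity

Both bounds in Theorem 2 follow from one observation. Suppose pairwise inequivalent networks are indexed by a parameter $c$, drawn uniformly from a ball. Fix the inputs and the randomness of the algorithm. In our families the ball splits, up to a null set, into finitely many convex cells on which the label matrix is an affine function of $c$.

Suppose this affine map is not injective on some cell. On each line parallel to a kernel vector, the algorithm is correct for at most one point of the cell. By Fubini's theorem, it is wrong almost everywhere on that cell.

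**Proof of Theorem 2.** Index the coordinates by $0,\dots,d-1$. Start from $U=I_k$ and $v_i=e_0+2\theta e_i$ for $1\le i\le k$. The sine of each pairwise angle is at least $\sqrt2\,\theta$. So all sufficiently small perturbations are $\theta$-separated and have rank $k$.

First let $c=v_1$ range over a small ball in $\mathbb R^d$, keeping the other weights fixed. On each cell, the rank of the label map is at most the number of samples on which unit 1 is active. The success probability is thus at most $\Pr[\mathrm{Bin}(n,1/2)\ge d]$. This is at most $1/2$ when $n\le2d-1$.

Next let $c=(c_2,\dots,c_k)$ range over a small ball around $0$ on which $\|c\|_1<1/3$. Replace $v_1$ by $v_1+\sum_lc_lv_l$, and replace $u_l$ by $u_l-c_lu_1$ for $l\ge2$. In terms of the activations of the starting network, the label is
$$\sum_{l\ge2}u_lh_l+u_1\Big(f\Big(t_1+\sum_{l\ge2}c_lt_l\Big)-\sum_{l\ge2}c_lh_l\Big).$$

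Call a sample *mixed* if $|x_0|\le4\theta\max_{1\le i\le k}|x_i|$. This has probability at most
$$\frac{8\theta}{\sqrt{2\pi}}\;\mathbb E\max_{1\le i\le k}|x_i|\le5\theta\sqrt{\log2k}.$$
On any other sample, every $t_i$ lies between $x_0/2$ and $3x_0/2$, and the label does not depend on $c$. Each mixed sample adds at most one to the rank of the label map.

Success therefore requires at least $k-1$ mixed samples. By Markov's inequality, this has probability at most $1/3$ when $n\le(k-1)/(15\theta\sqrt{\log2k})$. ∎
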